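\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\sm}{\setminus}

\title{Matroids with simplicial Bergman complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the matroids whose Bergman complex is simplicial: they are those whose lattice of flats avoids two types of intervals of rank four. We also determine the minimal non-simplicial faces, and we classify the regular matroids with a simplicial Bergman complex.
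\end{abstract}

\maketitle

\section{Introduction}

The logarithmic limit set of a linear space, in the sense of Bergman \cite{Be}, depends only on its matroid \cite{St}, and the same construction assigns a {\em Bergman fan} to every loopfree matroid $M$. Its coarsest fan structure is inherited from the normal fan of the matroid polytope, and a cross-section of it is the {\em Bergman complex} $\Gamma_M$. Ardila and Klivans \cite{AK} triangulated $\Gamma_M$ by the order complex of the lattice of flats. Feichtner and Sturmfels \cite{FS} triangulated it by the minimal nested set complex, and observed that the cells of $\Gamma_M$ need not be simplices.

It is therefore natural to ask for which matroids $\Gamma_M$ is simplicial. A sufficient condition comes from \cite[Theorem 5.3]{FS}, which says when $\Gamma_M$ equals the minimal nested set complex. That condition holds for finite Coxeter arrangements \cite{ARW}, but it already fails for some matroids of rank three, where $\Gamma_M$ is a graph. Delucchi and Dlugosch \cite{DD} raised the question for general matroids and answered it for lattice path matroids: the only obstruction is a pair of vertically aligned bays of the bounding paths at distance at least two. We know of no later work that extends their criterion.

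In this paper we answer the question for all matroids, in two forms. The first (Theorem \ref{thm:face}) recognizes non-simplicial faces from their vertices and specializes to the theorem of \cite{DD}. The second, which is our main result (Theorem \ref{thm:four}), says that simpliciality is a local property of the lattice of flats:
\begin{center}
\em $\Gamma_M$ is simplicial if and only if no interval of rank four\\ is of one of the two types in Definition \ref{def:types}.
\end{center}
Four is the least rank in which a non-simplicial face can occur at all.

We use the known correspondence between faces and posets. It is due to Fujishige \cite{Fu} for base polyhedra and to Postnikov, Reiner and Williams \cite{PRW} for generalized permutohedra; closely related descriptions for matroids were given by Kim \cite{Kim} and Dlugosch \cite{Dl}. In particular, it is known that a given face is a simplex exactly when the Hasse diagram of its poset is a forest. Our contribution is to determine when all of these diagrams are forests.

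Section \ref{sec:prel} recalls this correspondence, and Section \ref{sec:simpl} proves the two criteria. For graphs they yield four excluded induced minors (Corollary \ref{cor:graphs}).

Section \ref{sec:faces} concerns the shape of faces. The minimal non-simplicial ones are exactly the free sums of two simplices (Theorem \ref{thm:minimal}).

In Section \ref{sec:classes} we prove a decomposition theorem for binary matroids (Theorem \ref{thm:binary}). It implies that the simple connected regular matroids with simplicial $\Gamma_M$ come from cycles and complete graphs glued along edges (Corollary \ref{cor:regular}). Finally, we show that the test cannot be made efficient in general: for integer matrices it is coNP-complete (Theorem \ref{thm:hard}).

\section{Preliminaries}\label{sec:prel}

\subsection{Matroids}
Our reference for matroids is \cite{Ox}. Throughout, $M$ is a loopfree matroid on a finite set $E$, with rank function $\rk$ and closure $\cl$. Flats of rank $1,2,3$ are called {\em points}, {\em lines} and {\em planes}. A flat $F$ is {\em connected} if $M|F$ is. The empty matroid counts as connected.

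For flats $F\subseteq G$ we call $M[F,G]:=(M|G)/F$ an {\em interval} of $M$; it is {\em proper} unless $(F,G)=(\emptyset,E)$. An interval is loopfree, and its lattice of flats is the interval $[F,G]$ of the lattice of flats of $M$.

Two sets $X,Y\subseteq E$ {\em cross} if $X\cap Y$, $X\sm Y$, $Y\sm X$ and $E\sm(X\cup Y)$ are all nonempty. We write $\one_A\in\RR^E$ for the indicator vector of $A$, and $\equiv$ for congruence modulo $\RR\one_E$.

\subsection{Bergman complexes}
The facts in this subsection are from \cite{AK,FS}. The {\em matroid polytope} $P_M$ is the convex hull of the indicator vectors of the bases. It consists of the $x\geq 0$ with $x(E)=\rk E$ and $x(A)\le \rk A$ for all $A\subseteq E$. Every face of $P_M$ is again a matroid polytope.

The {\em Bergman fan} consists of the outer normal cones of the faces whose matroid is loopfree. Modulo their common lineality space these cones are pointed, and their cross-sections are the faces of the {\em Bergman complex} $\Gamma_M$. For a face $\alpha$ of $\Gamma_M$ (possibly empty) we write $\sigma_\alpha\subseteq \RR^E$ for its cone and $M_\alpha$ for its matroid. We call $M$ {\em simplicial} if all faces of $\Gamma_M$ are simplices.

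A chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_k=E$ determines the face $\alpha$ with $M_\alpha=\bigoplus_i M[F_{i-1},F_i]$. This is the smallest face whose cone contains all the $\one_{F_i}$, and we call it the {\em face of the chain}. Every face is contained in the face of a maximal chain.

If $M$ is connected, the lineality space is $\RR\one_E$, and the rays are spanned by the vectors $\one_F$ of the {\em flacets}: the flats $F\neq\emptyset,E$ for which $M|F$ and $M/F$ are connected. We write $V(\alpha)$ for the set of flacets that are vertices of $\alpha$.

\subsection{The poset of a face}
Let $x$ lie in the relative interior of $P_{M_\alpha}$. A set $A$ is {\em tight} for $\alpha$ if $x(A)=\rk A$, that is, if every basis of $M_\alpha$ meets $A$ in $\rk A$ elements. By submodularity, unions and intersections of tight sets are tight. The maximal sets that are not split by any tight set are the {\em blocks} of $\alpha$. They form a poset $Q_\alpha$, in which $Y\le Z$ if every tight set containing $Z$ contains $Y$.

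We identify a set of blocks with its union, so the tight sets are the order ideals of $Q_\alpha$. Cover relations are written $Y\lessdot Z$, and connectivity of a poset refers to its Hasse diagram. The next lemma is standard (compare \cite{Fu,PRW,Dl}).

\begin{lemma}\label{lem:poset}
Let $\alpha$ be a face of $\Gamma_M$.
\begin{itemize}
\item[(a)] The cone $\sigma_\alpha$ consists of the vectors $w$ that are constant on blocks and satisfy $w_Y\ge w_Z$ whenever $Y\le Z$. The blocks are the components of $M_\alpha$, and all tight sets are flats.
\item[(b)] If $I\subseteq J$ are tight, then the subposet $J\sm I$ of $Q_\alpha$ is the poset of a face of $\Gamma_{M[I,J]}$, and its components are the components of $M[I,J]$. In particular, for connected $M$, the set $V(\alpha)$ consists of the ideals $I\ne\emptyset,E$ such that $I$ and $E\sm I$ are connected subposets.
\item[(c)] The face $\alpha$ is a simplex if and only if the Hasse diagram of $Q_\alpha$ is a forest.
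\end{itemize}
Moreover, every interval of a simplicial matroid is simplicial.
\end{lemma}

\begin{proof}
(a) By the greedy algorithm, $w\in\sigma_\alpha$ if and only if all sets $\{g: w_g\ge c\}$ are tight. This describes $\sigma_\alpha$. Its span is orthogonal to $P_{M_\alpha}$ and of complementary dimension, so it consists of the vectors constant on the components of $M_\alpha$. If $A$ is tight and $g\in\cl(A)\sm A$, then $x_g=0$, which is impossible as $M_\alpha$ is loopfree.

(b) The restriction $x'$ of $x$ to $J\sm I$ is a point of $P_{M[I,J]}$ with positive coordinates. A set $A\subseteq J\sm I$ is tight at $x'$ if and only if $A\cup I$ is tight at $x$. So the face with $x'$ in its relative interior has the poset $J\sm I$. A set is a separator of $M[I,J]$ exactly when both it and its complement are tight at $x'$.

(c) If $Q_\alpha$ has $c$ components, then $\sigma_\alpha$ has dimension $|Q_\alpha|-c$ modulo its lineality space, and it has one facet for every cover relation.

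For the last statement, let $x'$ be a positive point of $P_{M[F,G]}$. Together with positive points of $P_{M|F}$ and $P_{M/G}$ it forms a positive point of $P_M$ at which $F$ and $G$ are tight. As in (b), the Hasse diagram at $x'$ is a subgraph of the Hasse diagram at this point.
\end{proof}

\subsection{Ordered bases}
As in \cite{FS,Ri}, maximal faces can be handled through fundamental circuits. Let $B$ be a basis with a linear order. For $g\in E$ let $S_B(g)$ be the smallest subset of $B$ whose closure contains $g$. For $b\in B$ put
$$E_b:=\{g\in E: \max S_B(g)=b\}.$$
Let $Q(B)$ be the partial order on $B$ generated by the relations
\begin{equation}\label{eq:gen}
a\le b\qquad\text{for } g\in E_b \text{ and } a\in S_B(g).
\end{equation}
Every cover relation of $Q(B)$ is among these generating relations.

\begin{lemma}\label{lem:basis}
Let $\alpha$ be the face of the maximal chain of flats spanned by the initial segments of $B$.
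\begin{itemize}
\item[(a)] The map $b\mapsto E_b$ is an isomorphism $Q(B)\to Q_\alpha$. Hence $M$ is simplicial if and only if, for all ordered bases $B$, the Hasse diagram of $Q(B)$ is a forest.
\item[(b)] Let $y\in B$ and $e\in E_y\sm\{y\}$, and let $B'$ arise from $B$ by putting $e$ in the place of $y$. Then $B'$ has the same blocks and the same poset as $B$. If $g\notin B\cup\{e\}$ and $y\in S_B(g)$, then $S_{B'}(g)$ contains the symmetric difference $S_B(e)\mathbin{\triangle} S_B(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The matroid $M_\alpha$ is a direct sum of rank one matroids on the sets $E_b$. For $I\subseteq B$, the set $A=\bigcup_{b\in I}E_b$ contains $I$ and meets every basis of $M_\alpha$ in $|I|$ elements. Thus $A$ is tight if and only if $A\subseteq\cl(I)$, that is, if and only if $I$ is an ideal of $Q(B)$.

(b) Both bases span the same chain of flats. Let $z\in S_B(e)\mathbin{\triangle} S_B(g)$. Strong circuit elimination, applied to $S_B(e)\cup\{e\}$ and $S_B(g)\cup\{g\}$, gives a circuit that contains $z$ and avoids $y$. It lies in $B'\cup\{g\}$, so it is the fundamental circuit of $g$ with respect to $B'$.
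\end{proof}

\section{Two simpliciality criteria}\label{sec:simpl}

\subsection{Simpliciality of a face}
The proof of the first criterion uses the passage from cross-free to laminar families, familiar from Edmonds and Giles \cite{EG}.

\begin{theorem}\label{thm:face}
Let $M$ be connected. A face $\alpha$ of $\Gamma_M$ fails to be a simplex if and only if $V(\alpha)$ contains
\begin{itemize}
\item[(1)] two flacets that cross, or
\item[(2)] flacets $A_1,\dots,A_k$ and $E\sm C_1,\dots,E\sm C_l$, with $k,l\ge2$, such that $A_1,\dots,A_k,C_1,\dots,C_l$ is a partition of $E$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is a simplex and that $X,Y\in V(\alpha)$ cross. Then $X$ and $Y$ span an edge of $\alpha$. We have $\one_X+\one_Y=\one_{X\cap Y}+\one_{X\cup Y}$, and both terms on the right lie in $\sigma_\alpha$. So both lie in the cone of that edge. But $\one_{X\cap Y}$ is not a linear combination of $\one_X,\one_Y,\one_E$ when $X$ and $Y$ cross. Hence (1) rules out a simplex. So does (2), because it gives the dependence
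\begin{equation}\label{eq:dep}
\sum_{i=1}^k\one_{A_i}\equiv\sum_{j=1}^l\one_{E\sm C_j}.
\end{equation}

Conversely, suppose that $\alpha$ is not a simplex and that (1) fails. Fix $g\in E$. For $X\in V(\alpha)$ let $X'$ be the one of $X$ and $E\sm X$ that avoids $g$. The sets $X'$ are distinct, since complementary sets cannot both be tight in a connected matroid. Any two of them are nested or disjoint. As $\one_{X'}\equiv\pm\one_X$ and all $\one_{X'}$ vanish at $g$, the vectors $\one_{X'}$ are linearly dependent.

In a dependence, take a maximal set $X'$ with nonzero coefficient. Every element of $X'$ must lie in a smaller set of the family. So $X'$ is a disjoint union of smaller sets $Y_1',\dots,Y_s'$ of the family. Then $E\sm X',Y_1',\dots,Y_s'$ is a partition of $E$, and each part is a vertex of $\alpha$ or the complement of one. Call the parts of the first kind $A_1,\dots,A_k$ and the others $C_1,\dots,C_l$. Then \eqref{eq:dep} is a relation among distinct extreme rays of a pointed cone, which forces $k,l\ge 2$.
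\end{proof}

\begin{corollary}\label{cor:global}
A connected matroid $M$ is simplicial if and only if it has neither of the following:
\begin{itemize}
\item[(1)] crossing flacets $X,Y$ such that $X\cup Y$ is a flat and $\rk X+\rk Y=\rk(X\cap Y)+\rk(X\cup Y)$;
\item[(2)] a flat $F$ such that $M|F$ and $M/F$ are disconnected, $M/A$ is connected for each component $A$ of $M|F$, and $M\sm C$ is connected for each component $C$ of $M/F$.
\end{itemize}
\end{corollary}

\begin{proof}
If $X$ and $Y$ are tight for a face, then so are their union and intersection, which gives the conditions in (1). Conversely, under these conditions $X$ and $Y$ are tight for the face of the chain $X\cap Y\subset X\cup Y$.

Given a family as in Theorem \ref{thm:face}(2), put $F=\bigcup A_i$. By Lemma \ref{lem:poset}(b), the $A_i$ are the components of $M|F$ and the $C_j$ are those of $M/F$, so (2) holds. Conversely, if (2) holds, then the sets $A$ and $E\sm C$ are tight for the face of $F$, and they are flacets.
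\end{proof}

\begin{example}\label{ex:lpm}
Let $M$ be a connected lattice path matroid on $\{1,\dots,n\}$. By \cite[Lemma 2.6]{DD}, every flacet is a singleton, or an initial or final segment determined by a bay. No two such sets cross. In case (2) of Theorem \ref{thm:face} the sets $E\sm C_j$ are not singletons. So $l=2$, the $C_j$ are an initial and a final segment, and the $A_i$ are the $k$ singletons between them. The paths of $M_\alpha$ then visit both bays and take $k\ge2$ North steps in between. This is the obstruction of \cite[Theorem 3.1]{DD}.
\end{example}

\subsection{Reduction to rank four}

\begin{definition}\label{def:types}
A loopfree matroid of rank four is
\begin{itemize}
\item of {\em type I} if its ground set is the union of two connected planes whose intersection is a line with exactly two points;
\item of {\em type II} if it has two lines that meet in a point and whose union is a plane, such that each of the two lines contains at least three points and lies in at least three planes.
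\end{itemize}
\end{definition}

\begin{lemma}\label{lem:four}
Matroids of rank at most three are simplicial. A matroid $N$ of rank four is not simplicial if and only if it is of type I or II.
\end{lemma}

\begin{proof}
Hasse diagrams have no triangles. So a poset with at most four elements and a cycle in its diagram is either $a_1,a_2<c_1,c_2$ or the diamond $a<u_1,u_2<c$. This proves the first statement.

Recall that a loopfree matroid of rank two is connected if and only if it has at least three points. If $Q(B)$ is the first poset, then by Lemma \ref{lem:poset}(b) the ideals $\{a_1,a_2,c_j\}$ are planes exhibiting type I. If it is the diamond, the ideals $\{a,u_j\}$ are lines exhibiting type II.

Conversely, let $N$ be of type I, and let $F$ be the two-point line. The face of $F$ has four blocks: the two points of $F$ and the two points of $N/F$. Since both planes are connected, its poset is $a_1,a_2<c_1,c_2$.

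Now let $N$ be of type II, with lines $X$ and $Y$. Both are connected and have connected contractions. As $X\cup Y$ lies in one component of $N$ and $N/X$ is connected, $N$ is connected. So Corollary \ref{cor:global}(1) applies.
\end{proof}

\begin{theorem}\label{thm:four}
A loopfree matroid is simplicial if and only if none of its intervals of rank four is of type I or II.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:poset} and \ref{lem:four}, it suffices to derive a contradiction from the following assumption: $M$ has rank at least five and is not simplicial, while all its proper intervals are simplicial.

Choose an ordered basis $B$ such that the Hasse diagram $H$ of $Q:=Q(B)$ contains a cycle. Call an element of $Q$ {\em extremal} if it is minimal or maximal, and call $Q$ {\em bounded} if it has a least and a greatest element.

\medskip\noindent{\em Claim. Either $Q$ is bounded and its non-extremal elements form a disjoint union of at least two chains, or $Q$ is not bounded and $H$ is a cycle.}

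\smallskip\noindent{\em Proof of the Claim.}
If $b$ is extremal, then $H-b$ is the Hasse diagram of a face of a proper interval, by Lemma \ref{lem:poset}(b). So every extremal element lies on every cycle of $H$. In particular $H$ is connected and has no leaves.

Suppose that $H$ is not a cycle. Then it contains two different cycles, and these share at least two vertices. Hence $H$ contains three internally disjoint paths with common endpoints. Only the two endpoints lie on all three of the resulting cycles. So $Q$ has just two extremal elements, and it is bounded.

Finally, let $Q$ be bounded. A non-extremal element with two lower covers would give a cycle avoiding the greatest element. Dually, no non-extremal element has two upper covers. So the non-extremal elements form a disjoint union of chains, and there are at least two because $H$ has a cycle. \hfill$\square$

\medskip
We will find $y\in B$ such that the proper interval $M':=M/\cl(y)$ is not simplicial. The set $B\sm\{y\}$ is an ordered basis of $M'$; let $Q'$ be its poset. For $g\notin\cl(y)$, the set that replaces $S_B(g)$ in $M'$ is $S_B(g)\sm\{y\}$.

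\medskip\noindent{\em Case 1: $Q$ has a non-extremal element.}
We first choose $z\lessdot y\lessdot w$ such that $z$ is the only element below $y$, $w$ is the only upper cover of $y$, and the Hasse diagram of the induced subposet $Q\sm\{y\}$ has a cycle.

If $Q$ is bounded, let $y$ be the bottom of a longest chain in the Claim. Since $|Q|\ge5$, at least two nonempty chains remain after removing $y$. If $Q$ is not bounded, let $y$ be minimal among the non-extremal elements, and let $z,w$ be its neighbours on the cycle $H$. The other arc from $z$ to $w$ is not a chain, as $Q$ is not bounded. So $w$ covers $z$ in $Q\sm\{y\}$, and this cover closes the path $H-y$ to a cycle.

Next we arrange that $z\in S_B(g)$ for some $g\in E_w$. There is $g\in E_w$ with $y\in S_B(g)$, and there is $e\in E_y$ with $S_B(e)=\{z,y\}$. If $z\notin S_B(g)$, replace $y$ by $e$ and call the new basis element $y$ again. By Lemma \ref{lem:basis}(b) the poset is unchanged, and now $z\in S_B(g)$.

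Consider the generating relations \eqref{eq:gen} of $Q'$. An element $h\in E_y\sm\cl(y)$ has $S_B(h)\sm\{y\}=\{z\}$ and contributes nothing. All other elements contribute the same relations as in $Q$, except those involving $y$. Hence every relation of $Q'$ holds in $Q\sm\{y\}$. On the other hand, the generating relations include $z<w$ and all covers of $Q$ not involving $y$, and so they include all covers of $Q\sm\{y\}$. Therefore $Q'=Q\sm\{y\}$, and $M'$ is not simplicial.

\medskip\noindent{\em Case 2: all elements of $Q$ are extremal.}
Then $H$ is a cycle on which minimal and maximal elements alternate, so its length is at least six. Let $y$ be a maximal element, with lower covers $z$ and $z'$, where $z$ precedes $z'$ in the linear order of $B$.

We arrange that $S_B(g)=\{z,z',y\}$ for some $g\in E_y$. If there is no such $g$, then there are $e,g\in E_y$ with $S_B(e)=\{z,y\}$ and $S_B(g)=\{z',y\}$. Replacing $y$ by $e$ then achieves this, by Lemma \ref{lem:basis}(b).

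In $M'$ the element $g$ contributes the relation $z<z'$, and the elements of $E_y$ contribute nothing else. For $h\notin E_y$ the set $S_B(h)$ avoids $y$ and is unchanged. So $Q'$ is generated by $Q\sm\{y\}$ and $z<z'$. Its only three-element chain is $z<z'<c$, where $c\neq y$ is the other neighbour of $z'$ in $H$. Since $H$ has length at least six, $zc$ is not an edge of $H$. Thus $zz'$ and all edges of the path $H-y$ are covers of $Q'$. They form a cycle, so $M'$ is not simplicial.

\medskip
Both cases contradict the assumption.
\end{proof}

In particular, over any fixed finite field there are only finitely many simple obstructions. For graphs they are easy to list. Recall that an {\em induced minor} is obtained by deleting vertices and contracting edges, discarding loops and repeated edges.

\begin{corollary}\label{cor:graphs}
The cycle matroid of a simple graph $G$ is simplicial if and only if none of the following is an induced minor of $G$: the graph $K_{2,3}$, the graph $\dot K_4$ obtained by subdividing one edge of $K_4$, the wheel $W_4$ with four spokes, and $K_5$ minus an edge.
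\end{corollary}

\begin{proof}
Up to simplification, the connected intervals of rank four are the cycle matroids of the $2$-connected induced minors $K$ with five vertices.

Type I means that, for nonadjacent vertices $u,v$, the graphs $K-u$ and $K-v$ are $2$-connected and $K-u-v$ is a path $abc$. So $u$ and $v$ are both adjacent to $a$ and $c$. According as $b$ is adjacent to none, one or both of $u,v$, we get $K_{2,3}$, $\dot K_4$ or $W_4$.

Type II means that there are triangles $abu$ and $abv$, with $u,v$ nonadjacent, and that the fifth vertex is adjacent to $u$ and $v$. According as it is adjacent to none, one or both of $a,b$, we get $\dot K_4$, $W_4$ or $K_5$ minus an edge.
\end{proof}

The first and last of these graphs show that neither type can be omitted from Theorem \ref{thm:four}.

\section{Combinatorial structure}\label{sec:faces}

\subsection{The poset of faces}
For completeness we record which posets belong to a given matroid. This is a reformulation of the descriptions in \cite{Fu,Kim,Dl}. Let $Q$ be a poset whose elements are the parts of a partition of $E$. For a convex subset $S$ of $Q$, generating the ideal $J$, put $M_S:=(M|J)/(J\sm S)$.

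\begin{proposition}\label{prop:faces}
The map $\alpha\mapsto Q_\alpha$ is a bijection from the faces of $\Gamma_M$ onto the posets $Q$ such that
\begin{itemize}
\item[(i)] $\sum_{Z\in Q}\rk M_{\{Z\}}=\rk E$,
\item[(ii)] $M_{\{Z\}}$ is loopfree and connected for all $Z\in Q$,
\item[(iii)] $M_{\{Y,Z\}}$ is connected whenever $Y\lessdot Z$.
\end{itemize}
We have $\alpha\subseteq\beta$ if and only if every ideal of $Q_\alpha$ is an ideal of $Q_\beta$.
\end{proposition}

\begin{proof}
Everything except surjectivity follows from Lemma \ref{lem:poset}. Let $Q$ satisfy (i)--(iii), and let $Z_1,Z_2,\dots$ be a linear extension with initial segments $I_j$. Submodularity gives $\rk I_j-\rk I_{j-1}\le\rk M_{\{Z_j\}}$, and (i) forces equality for all $j$.

So the bases meeting every $Z$ in $\rk M_{\{Z\}}$ elements are the bases of $\bigoplus_j (M|I_j)/I_{j-1}$, for every choice of linear extension. An extension that starts with the ideal generated by $Z$ shows that the summand on $Z$ is $M_{\{Z\}}$. By (ii) we obtain a face $\alpha$ whose blocks are the elements of $Q$ and for which all ideals of $Q$ are tight. Thus every relation of $Q_\alpha$ holds in $Q$. By (iii) and Lemma \ref{lem:poset}(b), every cover of $Q$ is a relation of $Q_\alpha$.
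\end{proof}

\begin{remark}
A caution is needed when comparing this with \cite[Theorem 4.3]{DD}, in its arXiv version. For the bounding paths $NNNENE$ and $ENENNN$, the face of the flat $\{3,4\}$ is a square with consecutive vertices $\{3\}$, $\{1,2,3,4\}$, $\{4\}$, $\{3,4,5,6\}$. The poset defined there contains the pair $(\emptyset,\{3,4\})$, which corresponds to a diagonal of this square and not to a face. That description should also require two aligned bays to be present whenever all the singletons between them are. We do not use it here.
\end{remark}

\subsection{Polyhedral structure of faces}
For lattice path matroids, the non-simplicial faces are built from bipyramids \cite[Section 4.2]{DD}. In general there is no restriction on the posets that occur.

\begin{example}\label{ex:universal}
Let $Q$ be any connected poset. Add to its Hasse diagram a new vertex adjacent to all others, and let $M$ be the cycle matroid of the resulting graph. The new edges, ordered by a linear extension of $Q$, form a basis $B$ with $Q(B)\cong Q$.
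\end{example}

The minimal non-simplicial faces are nevertheless very special. A $d$-polytope is the {\em free sum} of a $(k-1)$-simplex and an $(l-1)$-simplex if it has $k+l=d+2$ vertices, and its unique affine dependence has $k$ positive and $l$ negative coefficients.

\begin{theorem}\label{thm:minimal}
Let $M$ be connected, and let $\alpha$ be a face of $\Gamma_M$ that is not a simplex, but all of whose proper faces are simplices. Then $\alpha$ is a free sum of two simplices of positive dimension. Every such free sum occurs for some graphic matroid.
\end{theorem}

\begin{proof}
Put $Q=Q_\alpha$, so that $\dim\alpha=|Q|-2$. Let $S\subseteq Q$ be a cover pair, or a connected ideal or filter with at least two blocks. The vectors of $\sigma_\alpha$ that are constant on $S$ form a proper face. Its poset arises from $Q$ by merging $S$ into one block, and it contains every vertex of $\alpha$ that does not split $S$. We distinguish the two cases of Theorem \ref{thm:face}.

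\medskip\noindent{\em Case 1: two vertices $X,Y$ cross.}
Put $W=X\cap Y$, $U=X\sm Y$, $U'=Y\sm X$ and $R=E\sm(X\cup Y)$. No proper face contains both $X$ and $Y$, so every cover pair is split by one of them. Hence the convex sets $W,U,U',R$ are antichains. The subposets $W\cup U$, $W\cup U'$, $U\cup R$ and $U'\cup R$ are connected, by Lemma \ref{lem:poset}(b).

After merging $X$, every block of $U'$ covers the merged block. The resulting Hasse diagram is a forest, so no block of $R$ lies above two blocks of $U'$. Since $U'\cup R$ is connected, $U'$ is a single block. By symmetry so is $U$. Connectivity now shows that $U$ and $U'$ lie above all blocks of $W$ and below all blocks of $R$.

Thus the vertices of $\alpha$ are $X$, $Y$, the blocks in $W$, and the complements of the blocks in $R$. There are $|Q|$ of them, and they satisfy
$$\one_X+\one_Y\equiv\sum_{Z\in W}\one_Z+\sum_{Z\in R}\one_{E\sm Z}.$$

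\noindent{\em Case 2: $V(\alpha)$ contains a family as in Theorem \ref{thm:face}(2).}
The face of the flat $\bigcup A_i$ is contained in $\alpha$ and contains this family, so it equals $\alpha$. Hence the blocks are the $A_i$ and the $C_j$, and $|Q|=k+l$.

Suppose that $X$ is a vertex outside the family. Then $E\sm X$ is not one of the $C_j$. Nor is it one of the $A_i$, since it is not tight. So it has at least two blocks, and merging it gives a proper face. This face contains $X$, all $A_i\subseteq X$, and all $E\sm C_j$ with $C_j\subseteq X$. These vertices are linearly dependent modulo $\one_E$, a contradiction. So $\alpha$ has exactly $k+l$ vertices, with the dependence \eqref{eq:dep}.

\medskip
For the last statement, apply Example \ref{ex:universal} to the poset $a_1,\dots,a_k<c_1,\dots,c_l$ with $k,l\geq2$. By Lemma \ref{lem:poset}(b), the vertices of the resulting face are the blocks $a_i$ and the complements of the blocks $c_j$.
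\end{proof}

\section{Special classes and complexity}\label{sec:classes}

\subsection{Binary and regular matroids}
Following Oxley and Pfeil \cite{OP}, call $M$ {\em unbreakable} if $M/F$ is connected for every flat $F$. By \cite[Theorem 5.3]{FS}, the Bergman complex of a connected matroid equals its minimal nested set complex if and only if every connected flat is unbreakable. Such matroids are therefore simplicial. We show that in the binary case they generate all examples.

The next lemma is related to the study of Bergman fans of parallel connections by Shaw and Werner \cite{SW}.

\begin{lemma}\label{lem:parallel}
A parallel connection $M$ of two connected simplicial matroids $M_1,M_2$ is simplicial.
\end{lemma}

\begin{proof}
Let $p$ be the base point. Send $(x,y)\in P_{M_1}\times P_{M_2}$ to the vector $z$ that agrees with $x$ and $y$ outside $p$ and has $z_p=x_p+y_p-1$. This affine map is injective, because the coordinate sums of $x$ and $y$ are fixed.

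The bases of $M$ are the images of the vertices with $z_p\ge0$. No edge of the product joins a vertex with $z_p=-1$ to one with $z_p=1$. So $P_M$ is affinely isomorphic to the part of the product where $z_p\geq0$. If $z$ is positive, then so are $x$ and $y$, and near $z$ the polytope $P_M$ agrees with the product. Hence, modulo lineality, every cone of the Bergman fan of $M$ is linearly isomorphic to a product of cones for $M_1$ and $M_2$.
\end{proof}

\begin{theorem}\label{thm:binary}
A simple connected binary matroid is simplicial if and only if it is obtained by successive parallel connections from connected matroids all of whose connected flats are unbreakable.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:parallel}. For necessity, let $M$ be simplicial. If $M/p$ is disconnected for some $p\in E$, then $M$ is the parallel connection of two connected proper flats \cite[Section 7.1]{Ox}. These are simplicial, and we conclude by induction. So assume that all $M/p$ are connected. The two claims below finish the proof.

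\medskip\noindent{\em Claim 1. $M$ is unbreakable.}

\smallskip\noindent{\em Proof of Claim 1.}
Otherwise, let $L$ be a minimal flat with $M/L$ disconnected. Then $\rk L\ge2$. Contract a flat of rank $\rk L-2$ inside $L$ and simplify. We may thus assume that $L$ is a line, that $M/L$ is disconnected, and that $M/p$ is connected for all $p\in L$.

Suppose that $L$ has only two elements. In the poset of the face of $L$, removing either of them leaves a connected poset. So both lie below all components of $M/L$, which gives a cycle. Hence, in a representation of $M$ over $\mathbb F_2$, the line $L$ consists of all nonzero vectors of a two-dimensional subspace $W$.

Let $T$ be a basis of $M/L$. Every $g\notin L\cup T$ can be written uniquely as
$$g=\lambda(g)+\sum_{t\in S(g)}t,\qquad \lambda(g)\in W,\quad \emptyset\neq S(g)\subseteq T.$$
Fix a component $C$ of $M/L$. If $\lambda$ took only values in $\{0,p\}$ on $C\sm T$, for some $p\in L$, then $C$ would be a separator of $M/p$. So $\lambda$ takes two distinct nonzero values there.

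Join $g,g'\in C\sm T$ by an edge if $S(g)\cap S(g')\ne\emptyset$. This graph is connected, because $C$ is. Choose $T\cap C$, and a path $g_0,\dots,g_s$ with $\lambda(g_0)$ and $\lambda(g_s)$ distinct and nonzero, so that $s$ is as small as possible.

Suppose that $s\ge2$. By minimality $\lambda(g_1)=0$, and $S(g_0)$ is disjoint from $S(g_i)$ for $i\ge2$. Exchange an element of $S(g_0)\cap S(g_1)$ for $g_1$ in $T$. This changes neither $\lambda(g_0)$ nor, for $i\geq2$, the data $\lambda(g_i)$ and $S(g_i)$. The set $S(g_0)$ becomes $(S(g_0)\mathbin{\triangle} S(g_1))\cup\{g_1\}$, which meets $S(g_2)$. We obtain a shorter path, a contradiction. So $s=1$, and we pick $t\in S(g_0)\cap S(g_1)$.

Do this in two different components, obtaining $t_1,t_2\in T$. Let $N$ be the rank four interval $M/\cl(T\sm\{t_1,t_2\})$. All its vectors lie in $W\cup(t_1+W)\cup(t_2+W)$. Each coset $t_i+W$ contains at least three of them, namely the images of $t_i$ and of the corresponding $g_0$ and $g_1$.

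Fix distinct $p,p'\in L$. For $i=1,2$ there is a line $X_i=\{p,u_i,u_i+p\}$ of $N$ with $u_i\in t_i+W$. No vector of $N$ lies in $t_1+t_2+W$, so $X_1\cup X_2$ is a plane. Modulo the span of $X_1$, the three classes of $p'$, $u_2$ and $u_2+p'$ all occur in $N$. So $X_1$ lies in three planes, and likewise $X_2$. Thus $N$ is of type II, contradicting Theorem \ref{thm:four}. \hfill$\square$

\medskip\noindent{\em Claim 2. Every connected flat $G$ of $M$ is unbreakable.}

\smallskip\noindent{\em Proof of Claim 2.}
Let $F\subsetneq G$ be a flat, and let $Q$ be the poset of the face of the chain $F\subset G$. Contracting all non-maximal blocks leaves a connected matroid, by Claim 1. So $Q$ has a greatest element. Its Hasse diagram is a tree, and hence every block has at most one upper cover. It follows that the connected ideal $G$ has a greatest element. Therefore the subposet $G\sm F$ is connected, and so is $M[F,G]$.
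\end{proof}

We do not list the binary building blocks, but the regular ones can be listed. Oxley and Pfeil \cite{OP} proved that a nonempty simple unbreakable regular matroid is the cycle matroid of a cycle or of a complete graph, or is $M^*(K_{3,3})$ or $R_{10}$.

\begin{corollary}\label{cor:regular}
A simple connected regular matroid is simplicial if and only if it is the cycle matroid of a graph obtained from cycles and complete graphs by successive gluings along single edges. In particular, every simplicial regular matroid is graphic.
\end{corollary}

\begin{proof}
For cycles and complete graphs all connected flats are unbreakable, and gluing along an edge is a parallel connection. The building blocks in Theorem \ref{thm:binary} are flats, so they are regular and simplicial. It remains to exclude $M^*(K_{3,3})$ and $R_{10}$.

In $M^*(K_{3,3})$, the stars of two adjacent vertices are three-point lines meeting in a point. Their union is the complement of a $4$-cycle, hence a plane. Contracting either line leaves the connected matroid $M^*(K_{2,3})$. So $M^*(K_{3,3})$ is of type II. It is also the interval $R_{10}/e$ of $R_{10}$.
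\end{proof}

\subsection{Complexity}
Theorem \ref{thm:four} gives a test that is polynomial in the size of the lattice of flats. For succinct descriptions of $M$ one cannot expect a polynomial test. The curve in the following proof is the one used by Erickson \cite{Er} for lower bounds on detecting degeneracies.

\begin{theorem}\label{thm:hard}
It is coNP-complete to decide whether the column matroid of an integer matrix is simplicial. For matroids on $n+2\ge 8$ elements given by a rank oracle, every deterministic algorithm needs at least $\binom{n}{\lfloor n/2\rfloor}$ queries in the worst case.
\end{theorem}

\begin{proof}
Let $3\le s\le n-2$. Let $N_0$ be a matroid of rank $s$ on an $n$-set $T$ in which all $(s-1)$-sets are independent and all dependent $s$-sets are flats. Add an element $x$ freely, and add an element $x'$ parallel to $x$. Call the result $N$, and let $M=N^*$, a connected matroid.

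\medskip\noindent{\em Claim. $M$ is simplicial if and only if $N_0$ is uniform.}

\smallskip\noindent{\em Proof of the Claim.}
If $N_0$ is uniform, then $\{x,x'\}$ is the only nonempty proper cyclic flat of $N$. So $M$ has at most one flacet with more than one element. Each configuration in Theorem \ref{thm:face} needs two.

Otherwise let $C$ be a dependent $s$-set of $N_0$. It is a circuit and a hyperplane of $N$. Put $F=T\sm C$. Then $M/F=(N|(C\cup\{x,x'\}))^*$ is loopfree with components $C$ and $\{x,x'\}$. The restriction $M|F$ is free of rank $n-s\ge2$. The matroids $M\sm\{x,x'\}=U_{s-1,n}^*$ and $M\sm C=(N/C)^*$ are connected. So in the face of $F$, every element of $F$ lies below both $C$ and $\{x,x'\}$, and the Hasse diagram has a cycle. \hfill$\square$

\medskip
If $N_0$ has exactly one dependent $s$-set, then the rank function of $M$ differs from the uniform case on exactly one set. These sets are distinct for the $\binom ns$ choices, which gives the oracle bound.

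Non-simpliciality is certified by an ordered basis, by Lemma \ref{lem:basis}(a), so the problem is in coNP. It is NP-hard to decide whether a set $T$ of $n$ distinct integers has an $s$-subset with sum zero, where $3\le s\le n-2$ is part of the input. Indeed, the usual encoding of exact cover by $3$-sets asks for $s$ of $n$ distinct integers with a given sum $\tau$, and one replaces each integer $t$ by $st-\tau$.

Given such $T$ and $s$, represent $t\in T$ by $(1,t,\dots,t^{s-2},t^s)$, and represent $x$ and $x'$ by $(0,\dots,0,1)$. Any $s-1$ of the vectors from $T$, together with $x$, have a nonzero Vandermonde determinant. The determinant of $s$ vectors from $T$ is a Vandermonde determinant times the sum of the $s$ integers. Two zero-sum $s$-sets cannot differ in just one element. So these vectors represent a matroid $N$ as above, and $N_0$ is uniform exactly when there is no zero-sum $s$-subset. An integer matrix for $M=N^*$ can be computed in polynomial time.
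\end{proof}

\end{document}
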